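\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\qed{\unskip\nobreak\quad$\Box$}

\begin{document}
\title{Color distributions of Gallai colorings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales showed that for each $k\ge 3$ there is a threshold $g(k)$ from which on the sizes of the $k$ color classes in a Gallai coloring of $K_n$ can be prescribed freely. They proved $2k-2\le g(k)\le 8k^2+1$, $g(3)=5$ and $g(4)=8$. We give a short, self-contained proof of all these statements, with the slightly better bounds $2k-1\le g(k)\le (2k-1)^2$. The upper bound comes from repeating one greedy step, justified by one inequality.
\end{abstract}

\textit{keywords}: Gallai colorings, color distributions, greedy colorings

\section{Introduction}

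An edge coloring is a {\em Gallai coloring} if no triangle receives three colors; see \cite{GAL,GYS} for the origin of the notion. A {\em $k$-distribution} for a graph $G$ is a sequence $(e_1,\dots,e_k)$ of nonnegative integers with sum $|E(G)|$. It is {\em realized} by a Gallai coloring of $G$ that has exactly $e_i$ edges of color $i$ for each $i$. We call $G$ {\em $k$-universal} if all its $k$-distributions can be realized.

Every graph is $2$-universal. For more colors, Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales \cite{GPPW} proved the following theorem, with the bounds $2k-2$ and $8k^2+1$ in place of ours.

\begin{theorem}\label{main}
For every $k\ge 3$ there is an integer $g(k)$ such that, for $n\ge 3$, the graph $K_n$ is $k$-universal if and only if $n\ge g(k)$. It satisfies
$$2k-1\le g(k)\le (2k-1)^2.$$
The first two values are $g(3)=5$ and $g(4)=8$.
\end{theorem}

Allowing zero entries makes no difference when $\binom n2\ge k$. We can discard the zeros, split the other entries into $k$ positive ones, realize these, and merge colors again.

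Feffer, Fu and Yan \cite{FFY} later proved $g(5)=10$ and $g(k)=O(k^{3/2})$. The order of magnitude is now known to be $k^{3/2}/\sqrt{\log k}$, by Yan \cite{Y} and Wu and Yan \cite{WY}. Thus our contribution is the proof of Theorem \ref{main}, not the size of its bounds. Its main part is the following.

\begin{theorem}\label{upper}
If $n\ge (2k-1)^2$, then $K_n$ is $k$-universal.
\end{theorem}

The upper bound in \cite{GPPW} is proved by induction on $k$, eliminating a color in two phases. The proofs in \cite{FFY,Y,WY} work in three stages. They set aside small uncolored cliques as a ``cushion'', color the large remaining clique star by star, and then show that the cushion can itself be colored. We take from these papers the use of monochromatic cuts, the choice of a color by averaging, and the idea of a cushion. Our observation is that no stages are needed if we always cut off exactly two vertices. The cushion then builds up along the way, and since it is a matching, it can be colored arbitrarily.

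All our lower bounds follow from one necessary condition, which replaces any appeal to Gallai's decomposition theorem. Its proof is a version of the standard argument on monochromatic components in Gallai colorings (compare \cite{GYS}).

\begin{lemma}\label{nec}
Suppose that a Gallai coloring of $K_n$ uses some color other than $1$, and that each such color has at most $s$ edges. Then there is a vertex set $C$ with $2\le |C|\le s+1$ such that all edges leaving $C$ have color $1$.
\end{lemma}

For the exact values we keep three ingredients of \cite{GPPW}: the monotonicity argument, the example $(9,4,4,4)$, and the reduction in Case 1 below. The cuts in Case 3 also occur in the classification of the realizable $4$-distributions of $K_6$ and $K_7$ in \cite[Section 4]{FFY}. We need neither that classification nor the table of cases in \cite{GPPW}, and no case is left to the reader. No result from the literature is assumed.

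\subsection{Coloring by cuts}

We build colorings in steps, so that the uncolored edges always form vertex disjoint cliques. Isolated vertices are ignored, and $\cup$ denotes disjoint union. A {\em cut} divides one of these cliques into $K_a\cup K_b$ and gives a single color to the $ab$ edges between the parts. Its {\em size} is $ab$, and it is a {\em star} if $b=1$. The first cut that colors an edge of a triangle colors two of its edges. Hence any Gallai coloring of the uncolored cliques completes the cuts to a Gallai coloring.

Given a distribution, the {\em budget} of color $i$ is $e_i$ minus the number of edges that already have color $i$. A color can {\em pay} for a cut if its budget is at least the size of the cut. The budgets add up to the number of uncolored edges. We use the following two facts throughout.

\begin{itemize}
\item[(A)] If the budgets of $j$ colors add up to more than $j(s-1)$, then one of these colors can pay for a cut of size $s$.
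\item[(B)] If the uncolored graph is $j$-universal and at most $j$ budgets are positive, then the coloring can be completed. In particular, this is so if the uncolored graph is a matching, or if at most two colors remain.
\end{itemize}

\section{Proof of Theorem \ref{upper} and Lemma \ref{nec}}

\noindent{\bf Proof of Theorem \ref{upper}.}
Let the vertices be $1,\dots,n$. For $x=n-2,n-4,\dots$, as long as $x\ge 1$, cut the clique on $\{1,\dots,x+2\}$ into $\{1,\dots,x\}$ and $\{x+1,x+2\}$. This cut has size $2x$. Just before it is made, the uncolored graph consists of $K_{x+2}$ and $(n-x-2)/2$ disjoint edges, so the budgets add up to
$$\binom{x+2}{2}+\frac{n-x-2}{2}\;=\;x+\frac{x^2+n}{2}\;\ge\; x+x\sqrt n\;\ge\; 2kx.$$
By (A), some color can pay for the cut. At the end only a matching is uncolored, and (B) applies. \qed

\medskip

\noindent{\bf Proof of Lemma \ref{nec}.}
Among the connected monochromatic subgraphs whose color is not $1$, take one with the most vertices. Let $C$ be its vertex set, and say its color is $2$. Then $2\le |C|\le s+1$.

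Let $v\notin C$. By maximality, no edge from $v$ to $C$ has color $2$. So whenever $xy$ is an edge of color $2$ inside $C$, the edges $vx$ and $vy$ have the same color. By connectivity, all edges from $v$ to $C$ have the same color. They form a connected graph on $|C|+1$ vertices, so by maximality this color is $1$. \qed

\section{The threshold $g(k)$}

We begin with the lower bound and monotonicity.

\begin{lemma}\label{monotone}
Let $k,n\ge 3$. If $K_n$ is $k$-universal, then $n\ge 2k-1$ and $K_{n+1}$ is $k$-universal.
\end{lemma}

\noindent{\bf Proof.}
Suppose that $n\le 2k-2$. Then $\binom n2\le k(n-2)$: for $n=3$ this says $k\ge 3$, and for $n\ge 4$ we have $k(n-2)\ge (n^2-4)/2\ge\binom n2$. So $K_n$ has a $k$-distribution with all entries at most $n-2$. Applying Lemma \ref{nec} with $s=n-2$ to a realization gives $e_1\ge |C|(n-|C|)\ge n-1$, a contradiction.

Thus $n\ge 2k-1$, that is, $\binom{n+1}2\ge kn$. By (A), some color can pay for a star of size $n$ in $K_{n+1}$, and this leaves $K_n$. \qed

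\medskip

The next lemma settles most distributions in the case $k=4$.

\begin{lemma}\label{fourthree}
The graph $K_4\cup K_3$ is $4$-universal.
\end{lemma}

\noindent{\bf Proof.}
There are nine edges, so the largest budget is at least $3$. If it is at least $4$, use this color to cut $K_4$ into $K_2\cup K_2$. Five edges remain, so some color pays for a star of size $2$ in the triangle. If the largest budget is $3$, use up this color on a star of size $3$ in $K_4$. Three colors remain for two triangles, and they pay for a star of size $2$ in each, since $6>3$ and then $4>3$. In both cases a matching is left. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
By Theorem \ref{upper} there is a least $n\ge 3$ for which $K_n$ is $k$-universal, and it is at most $(2k-1)^2$. Call it $g(k)$. Lemma \ref{monotone} shows that $g(k)\ge 2k-1$ and that $K_n$ is $k$-universal for all $n\ge g(k)$. It remains to find the two exact values. From now on distributions are written in nonincreasing order.

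\medskip

For $g(3)=5$ we only have to show that $K_5$ is $3$-universal. If $e_1\ge 6$, color $1$ cuts $K_5$ into $K_3\cup K_2$. Four edges remain, so some color pays for a star of size $2$, which leaves a matching. If some $e_i=4$, a star of size $4$ uses up color $i$, and only two colors remain. Otherwise the distribution is $(4+1,3+2,0)$ or $(4+1,3,2)$, and the successive stars of sizes $4,3,2,1$ realize it.

\medskip

For four colors, Lemma \ref{nec} shows that a realization of $(9,4,4,4)$ on $K_7$ would have a set $C$ with $2\le |C|\le 5$ and $9\ge |C|(7-|C|)\ge 10$. Hence $g(4)\ge 8$. Now take any $4$-distribution for $K_8$, so that $e_1+e_2+e_3+e_4=28$.

\medskip

\noindent{\bf Case 1. Some $e_i$ is $5$, $6$ or $7$.}
If $e_i\le 6$, the other three colors have total budget at least $22>3\cdot 6$, so one of them pays for a star of size $7$. If $e_i=5$, they still have $16>3\cdot 5$, so one of them pays for the next star, of size $6$. Now use up color $i$ on the star of size $e_i$. Three colors remain for $K_{e_i}$, and $e_i\ge 5=g(3)$.

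\medskip

In the other cases we assume that every entry larger than $4$ is at least $8$.

\medskip

\noindent{\bf Case 2. $e_1\ge 15$.}
Color $1$ cuts $K_8$ into $K_5\cup K_3$. Since $13>4\cdot 3$ edges remain, some color pays for a star of size $4$ in $K_5$, and Lemma \ref{fourthree} applies.

\medskip

\noindent{\bf Case 3. $10\le e_1\le 14$.}
Here $e_2\ge 14/3>4$, so $e_2\ge 8$ and color $2$ pays for a star of size $7$. If $e_1\ge 12$, color $1$ cuts the remaining $K_7$ into $K_4\cup K_3$, and Lemma \ref{fourthree} applies. Otherwise color $1$ cuts it into $K_5\cup K_2$. Give the edge of $K_2$ color $1$ if $e_1=11$, and any color with positive budget if $e_1=10$. Color $1$ is now used up, and three colors remain for $K_5$.

\medskip

\noindent{\bf Case 4. $e_1\le 9$.}
Here $e_3+e_4\ge 10$, so $e_3>4$ and $e_1,e_2,e_3\in\{8,9\}$. There are four such distributions, and the successive stars of sizes $7,6,\dots,1$ realize them:
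\begin{align*}
(9,9,9,1)&=(7+2,\,6+3,\,5+4,\,1), & (9,9,8,2)&=(6+3,\,5+4,\,7+1,\,2),\\
(9,8,8,3)&=(5+4,\,7+1,\,6+2,\,3), & (8,8,8,4)&=(7+1,\,6+2,\,5+3,\,4).
\end{align*}
Thus $K_8$ is $4$-universal, and $g(4)=8$. \qed

\end{document}
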